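\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\SNR}{\mathrm{SNR}}

\title{Computational Phase Transitions in Ranking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We rank $n$ objects from noisy comparisons whose means are a known function of the two ranks. This link function may be any strongly stochastically transitive matrix. We give a polynomial-time estimator whose error is governed by certain partitions of the ranks, which we call stable. We then prove that stable partitions also bound the error of every low-degree estimator from below. For each individual link, and for a large family of losses, the two bounds agree up to a polylogarithmic factor in the noise level. A discrete Sobolev inequality shows that the estimator always attains the minimax Frobenius rate up to a factor $\log^3n$. A known link therefore leaves no polynomial gap between the minimax rate and the efficiently attainable rate. We also show that the polynomial, exponential and exact recovery regimes of Gao's phase diagram can all be reached in polynomial time. Without monotonicity, low-degree estimators can miss the polynomial regime by a power of $n$.
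\smallskip

\textbf{Keywords}: pairwise comparison, stochastic transitivity, minimax rate, low-degree polynomial, statistical-computational gap.
\end{abstract}

\section{Introduction}

Suppose that $n$ objects have unknown ranks $r(1),\dots,r(n)$, and that comparing $i$ with $j$ returns an outcome $X_{ij}$ with mean
$$\E X_{ij}=\mu_{r(i)r(j)}.$$
We call the matrix $\mu$ the \emph{link}. For a known link, Gao \cite{gao} found the minimax rates of estimating $r$. As the signal-to-noise ratio grows, the error is first trivial, then polynomially small, then exponentially small, and finally zero. The estimator behind these rates solves a least-squares problem over all rankings. Gao noted its kinship with graph matching, gave efficient replacements for additive links, and left Bernoulli and stochastically transitive models for future work.

Efficient procedures with optimal or nearly optimal rates have been found one family at a time. They cover linear links \cite{gz}, the Bradley--Terry--Luce model \cite{cgz}, noisy sorting \cite{bm,mwr}, and links that take boundedly many values \cite{gcv}. All of these models are \emph{strongly stochastically transitive} (SST): a stronger object does at least as well against every opponent. For a general bounded SST matrix, the minimax squared Frobenius error is $n$ up to logarithms \cite{sbgw}. The best published polynomial-time rate is $n^{7/6}$ \cite{lm,pcv}; see \cite{cv} for a survey. Those procedures do not use the link, and we know of no better general guarantee for a procedure that does.

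This paper treats all known SST links at once, and describes each of them separately. Call a partition of the ranks into intervals \emph{stable} if two ranks in the same interval look alike to an observer who knows only the interval of each opponent. Our main result has two parts. A polynomial-time estimator ranks the objects down to the resolution of a stable partition (Theorem \ref{thm:upper}). No low-degree estimator resolves the ranks inside the intervals of a stable partition (Theorem \ref{thm:lower}).

Stable partitions are never costly in Frobenius norm. Our estimator therefore has squared error $O(\sigma^2n\log^3n)$ for every SST link and every noise level $\sigma$ (Theorem \ref{thm:minimax}). No smoothness, boundedness or separation is assumed, and the result extends to sparse Bernoulli comparisons. Under Gao's signal condition we recover his four regimes in polynomial time, up to logarithms in the polynomial rate and a constant in the exponent.

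Two limitations should be kept in mind. The link is known, as in the general theorems of \cite{gao}, so we do not settle the conjectured gap for an unknown SST matrix. Also, the lower bound concerns polynomial estimators. It is the usual kind of evidence for computational hardness, and not a statement about all algorithms.

Section \ref{sec:main} states the results and Section \ref{sec:alg} describes the procedures. Section \ref{sec:disc} discusses earlier methods, Bernoulli data and non-monotone links. The proofs are in Section \ref{sec:proof}.

We write $[n]=\{1,\dots,n\}$ with $n\geq2$, $\|\cdot\|$ for the Euclidean norm, and $\I$ for an indicator. The rows of $\mu$ and $X$ are $\mu_x$ and $X_i$. The letters $C,c$ denote positive universal constants that may change from line to line, and $a\lesssim b$ means $a\leq Cb$. Running times count arithmetic operations.

\section{Main Results}\label{sec:main}

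\subsection{The Ranking Model}

The ranks form a permutation $r$ of $[n]$, with larger ranks for stronger objects. We observe
\begin{equation}\label{eq:model}
X_{ij}=\mu_{r(i)r(j)}+Z_{ij},\qquad 1\leq i\neq j\leq n,
\end{equation}
and put $X_{ii}=Z_{ii}=0$. The link is SST, which means that
\begin{equation}\label{eq:sst}
\mu_{xy}=-\mu_{yx}\quad\text{and}\quad \mu_{xy}\leq\mu_{x'y}\quad\text{for all }x\leq x'\text{ and all }y.
\end{equation}
Rows of $\mu$ may coincide, so ties of known multiplicity are allowed. The noise rows $Z_1,\dots,Z_n$ are independent and satisfy
\begin{equation}\label{eq:noise}
\Pb\left(|\langle W,Z_i\rangle|>t\right)\leq2\exp\left(-\frac{t^2}{2\sigma^2}\right)\quad\text{for all }\|W\|\leq1\text{ and }t>0.
\end{equation}
By \emph{Gaussian noise} we mean that the $Z_{ij}$, $i\neq j$, are independent $N(0,\sigma^2)$. Both $\mu$ and $\sigma$ are known.

Any map $\phi$ from $[n]$ to a Euclidean space defines a loss
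$$\ell_\phi(\hat r,r)=\frac1n\sum_{i=1}^n\|\phi(\hat r(i))-\phi(r(i))\|^2.$$
This family contains the losses $\ell_q=n^{-1}\sum_i|\hat r(i)-r(i)|^q$, $0<q\leq2$, of \cite{gao}, because $|x-x'|^q$ is a squared Euclidean distance. It also contains the Hamming loss $\ell_0$ and the top-$k$ loss, for which $\phi(x)=\I\{x>n-k\}$.

\subsection{Rates for a Given Link}

Let $\cP$ be a partition of $[n]$ into intervals, called cells. For $d\in\mathbb{R}^n$, define the norm
$$\|d\|_{\cP}=\max\left\{\|d\|_\infty,\ \Bigg(\sum_{B\in\cP}\frac1{|B|}\Big(\sum_{y\in B}|d_y|\Big)^2\Bigg)^{1/2}\right\}.$$
Take $d=\mu_{x'}-\mu_x$. The first term is the difference between the two ranks that can be seen by sorting their outcomes. The second is the difference that can be seen by summing their outcomes over each cell of opponents. We call $\cP$ \emph{$\tau$-stable} if
$$\|\mu_{x'}-\mu_x\|_{\cP}\leq\tau\quad\text{whenever $x$ and $x'$ lie in the same cell of }\cP.$$
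The partition into singletons is always stable. With $\bar\phi_A$ the average of $\phi$ over $A$, put
$$V_\phi(\tau)=\max_{\cP\ \tau\text{-stable}}\ \frac1n\sum_{A\in\cP}\sum_{x\in A}\|\phi(x)-\bar\phi_A\|^2.$$

\begin{thm}\label{thm:upper}
Assume (\ref{eq:sst}) and (\ref{eq:noise}). The estimator $\hat r$ of Section \ref{sec:fence} runs in time polynomial in $n$. For every $r$, with probability at least $1-n^{-10}$,
$$\ell_\phi(\hat r,r)\leq12\,V_\phi\big(C\sigma\log^{3/2}n\big)\quad\text{simultaneously for all }\phi.$$
\end{thm}

The same function gives a lower bound.

\begin{thm}\label{thm:lower}
Assume (\ref{eq:sst}) and Gaussian noise. Let $D\geq1$, and let $f_1,\dots,f_n$ be maps whose coordinates are polynomials of degree at most $D$ in $X$. For every $\phi$,
$$\max_r\ \E_r\frac1n\sum_{i=1}^n\|f_i(X)-\phi(r(i))\|^2\geq\frac12\,V_\phi\left(\frac{\sigma}{CD^C}\right).$$
\end{thm}

Take $D$ to be any fixed power of $\log n$. If the noise is reduced by a polylogarithmic factor, then $\hat r$ does as well, up to a constant, as every degree-$D$ estimator does at the original noise level. This holds even if the competitor is tailored to the link and the loss.

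Three examples illustrate the definition.
\begin{itemize}
\item For the linear link $\mu_{xy}=\beta(x-y)$, stability means that $\beta\sqrt n(|A|-1)\leq\tau$ for every cell. This gives the polynomial rate of \cite{gao}.
\item For noisy sorting, $\mu_{xy}=\lambda\,\mathrm{sign}(x-y)$ with $2\lambda\leq\tau$, it means that $2\lambda(|A|-1)\leq\tau\sqrt{|A|}$. The resolution is of order $\tau^2/\lambda^2$.
\item Let $k\leq n/2$, and suppose that the top $k$ objects have advantage $\lambda$ over the bottom $k$, with all other comparisons even. If $\lambda\leq\tau$ and $2\lambda k\leq\tau\sqrt n$, the partition with one cell is stable. If $\lambda>\tau$ or $\lambda k>\tau\sqrt n$, every stable partition separates the top $k$ from the rest. The top-$k$ error thus jumps from trivial to zero, as it does for a planted submatrix \cite{sw}. Exhaustive search succeeds as soon as $\lambda^2k\geq C\sigma^2\log n$.
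\end{itemize}

\subsection{Minimax Rates, Exact Recovery and Phase Transitions}

The last example shows that a particular link and loss can have a large computational gap. No such gap appears in the minimax rates. To state this for $\ell_q$, we use the condition
\begin{equation}\label{eq:signal}
\|\mu_x-\mu_{x'}\|^2\geq n\beta^2(x-x')^2\quad\text{for all }x,x',
\end{equation}
and write $\SNR=n\beta^2/(4\sigma^2)$. The signal condition of \cite{gao} reads
\begin{equation}\label{eq:gao}
\sum_{i\neq j}\big(\mu_{\tilde r(i)\tilde r(j)}-\mu_{r(i)r(j)}\big)^2\geq2n\beta^2\|\tilde r-r\|^2.
\end{equation}
For a skew-symmetric link, (\ref{eq:signal}) is the special case in which $\tilde r$ and $r$ differ by a transposition.

\begin{thm}\label{thm:minimax}
Assume (\ref{eq:sst}) and (\ref{eq:noise}). With probability at least $1-n^{-10}$, the estimator of Theorem \ref{thm:upper} satisfies
$$\sum_{i,j}\big(\mu_{\hat r(i)\hat r(j)}-\mu_{r(i)r(j)}\big)^2\lesssim\sigma^2n\log^3n.$$
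If (\ref{eq:signal}) also holds, then on the same event
$$\ell_q(\hat r,r)\lesssim\left(\frac{\log^3n}{\SNR}\right)^{q/2}\quad\text{for all }q\in(0,2],$$
and $\hat r=r$ when $\SNR\geq C\log n$.
\end{thm}

The logarithms hide the exponential regime. A second procedure recovers it.

\begin{thm}\label{thm:exp}
Assume (\ref{eq:sst}), (\ref{eq:signal}), Gaussian noise and $\SNR\geq C$. The estimator $\hat r$ of Section \ref{sec:double} uses $O(\log(n\,\SNR))$ rounds of polynomial cost, and for all $q\in[0,2]$,
$$\max_r\E_r\ell_q(\hat r,r)\lesssim\exp(-c\,\SNR).$$
\end{thm}

These bounds are optimal up to the logarithms and the constant $c$. To see this, take the linear link and apply Assouad's lemma to disjoint transpositions $(x,x+w)$. Each transposition has Kullback--Leibler divergence $8w^2\,\SNR$. For $n^{-2}\leq\SNR\leq1$, the choice $w\asymp\SNR^{-1/2}$ gives $\ell_2$ risk of order at least $\SNR^{-1}$ and Frobenius risk of order at least $\sigma^2n$. For $\SNR\geq1$, the choice $w=1$ gives risk at least $\exp(-C\,\SNR)$. The table compares the boundaries for the loss $\ell_2$.

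\begin{center}
\begin{tabular}{l|c|c|c}
\hline
 & non-trivial & consistent & exact recovery\\ \hline
exhaustive search \cite{gao} & $\SNR\gg n^{-2}\log n$ & $\SNR\gg1$ & $\SNR>\log n$\\ \hline
polynomial time, any SST link & $\SNR\gg n^{-2}\log^3n$ & $\SNR\gg1$ & $\SNR\geq C\log n$\\ \hline
\end{tabular}
\end{center}

The first row records what \cite{gao} proves from the signal condition alone, without his additional upper Lipschitz condition.

\section{Efficient Procedures}\label{sec:alg}

Both procedures rest on a familiar fact. Under (\ref{eq:sst}), a row sum with nonnegative weights has a mean that is monotone in the rank. The link is used to choose the weights and to predict which ranks they separate.

\subsection{Refinement to a Stable Partition}\label{sec:fence}

Put $\eta=C_0\sigma\sqrt{\log n}$ for a large constant $C_0$, and let $R_b=\{i:r(i)\leq b\}$. A \emph{fence} consists of a position $b\in\{0,\dots,n\}$, an integer width $g\geq0$, and two sets of objects $L,U$. It is \emph{valid} if
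$$R_{b-g}\subset L\subset R_b\subset U\subset R_{b+g}.$$
The procedure maintains a list of fences. It starts from the two trivial fences of width zero at $0$ and $n$, and repeats the following step.

\paragraph{Selecting a partition.}
Scan the list by increasing width, older fences first in case of ties. Keep a fence $(b,g)$ if $|b-p|>2g$ for every position $p$ kept so far. Then
\begin{itemize}
\item[(F1)] two kept fences are more than twice the larger of their widths apart;
\item[(F2)] every listed fence $(b,g)$ is within distance $2g$ of a kept fence of width at most $g$.
\end{itemize}
Write $g_p,L_p,U_p$ for the data of the kept fence at $p$. Consecutive kept positions $p<p'$ define a cell $B=\{p+1,\dots,p'\}$ and a set of objects $J_B=U_{p'}\setminus L_p$. Let $\cP$ be the resulting partition.

\paragraph{Choosing a new fence.}
For $b\in[n-1]$, let $p$ be a nearest kept position, and put
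$$\Delta(b)=|b-p|,\qquad s(b)=\max\{\Delta(b),g_p\}.$$
Say that $u<v$ are \emph{separated} if $\|\mu_v-\mu_u\|_{\cP}>8\eta$. The pair $(b,g)$ is \emph{eligible} if $s(b)\geq1$, $8g\leq\Delta(b)$, and both $(b-g,b+1)$ and $(b,b+g+1)$ are separated. If no pair is eligible, stop. Otherwise take the lexicographically first one. Add it to the list, with $L$ the cut for $(b-g,b+1)$ and $U$ the cut for $(b,b+g+1)$, defined next.

\paragraph{The cut for a separated pair $(u,v)$.}
Let $d=\mu_v-\mu_u\geq0$, let $\bar d_B$ be its average over $B$, and put $N^2=\sum_{B\in\cP}|B|\bar d_B^2$. If $N>8\eta$, the raw score of object $i$ is
\begin{equation}\label{eq:score}
\langle W,X_i\rangle,\qquad W_j=\frac1{2N}\sum_{B\in\cP}\bar d_B\,\I\{j\in J_B\}.
\end{equation}
Otherwise fix $y$ with $d_y>8\eta$, and let the raw score be the $y$th largest entry of $X_i$. In both cases, $T_i$ is the raw score rounded to the nearest multiple of $\eta$. Let $p$ be the kept position chosen above for $b$, and let $T_{(k)}$ denote the $k$th smallest score after the following modification.
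\begin{itemize}
\item If $p\leq b$, reset $T_i=-\infty$ for $i\in L_p$. The cut is $S=\{i:T_i\leq T_{(u)}+2\eta\}$.
\item If $p>b$, reset $T_i=+\infty$ for $i\notin U_p$. The cut is $S=\{i:T_i<T_{(v)}-2\eta\}$.
\end{itemize}

\paragraph{Output.}
After stopping, choose for each kept $p$ a set $S_p$ of size $p$ with $L_p\subset S_p\subset U_p$. Output a permutation $\hat r$ with $\hat r(S_p)=[p]$ for all kept $p$. If the fences are valid, such sets exist and are nested by (F1). If the construction is impossible, output any permutation.

\medskip
One fence may make the next one possible, so the steps can form a long chain. We therefore reuse the same data throughout. The threshold of a cut is calibrated from the nearer kept fence so that each row of $X$ influences only $O(\log n)$ steps.

\subsection{A Procedure for the Exponential Regime}\label{sec:double}

For $t\geq0$ and a large constant $C_1$, put
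$$a_t=\frac{2^t}{n},\qquad\lambda_t=C_1\log(2+1/a_t),\qquad\epsilon_t=\frac{\lambda_t^2a_t}{4\,\SNR}.$$
Let $t_*$ be the largest integer with $\sum_{t<t_*}\epsilon_t\leq1$. Split the data into independent copies $X^{(t)}$, $t<t_*$, with noise variances $\sigma^2/\epsilon_t$. This is done by viewing each $X_{ij}$ as the endpoint of a Brownian motion with drift and sampling the bridge.

Start from any permutation $\hat r_0$. In round $t$, define for each $x<x'$ the weights
$$W^{xx'}_j=\max\big\{\mu_{x'y}-\mu_{xy}:\ |y-\hat r_t(j)|<\lceil\lambda_t(x'-x)\rceil\big\}.$$
To compare two objects $i<i'$, compute
$$\zeta_{xx'}=\frac{\langle W^{xx'},X^{(t)}_i-X^{(t)}_{i'}\rangle}{\sigma\sqrt{2/\epsilon_t}\,\|W^{xx'}\|},\qquad\pi_{xx'}=\sqrt{8\log\big(2+|x-\hat r_t(i)|+|x'-\hat r_t(i)|\big)}.$$
Find the pair $(x,x')$ that maximizes $|\zeta_{xx'}|-\pi_{xx'}$. Declare $i$ the winner if that $\zeta_{xx'}$ is positive, and $i'$ otherwise. Let $\hat r_{t+1}$ sort the objects by their numbers of wins. The output is $\hat r_{t_*}$.

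\section{Discussion}\label{sec:disc}

\subsection{Comparison with Unknown Links}

The idea of comparing rows through sums over roughly sorted blocks of columns is due to Mao, Pananjady and Wainwright \cite{mpw}. It was iterated with data-driven weights in \cite{lm,pcv,gcv}. Among these, \cite{gcv} is closest to Theorem \ref{thm:minimax}. It attains the rate $n$, up to logarithms, for matrices with boundedly many values, and concludes that a computational barrier can arise only for matrices with many values.

Theorem \ref{thm:minimax} locates any such barrier further. If the sorted matrix is given, the permutation can be found at the minimax rate, up to logarithms, however many values the matrix takes. A polynomial gap for unknown SST matrices must therefore come from not knowing the link.

Several general ideas are borrowed. The selection of fences is a Vitali covering argument. Data reuse is controlled by counting transcripts, as in adaptive data analysis \cite{dfhprr}. Lemma \ref{lem:sobolev} is Gagliardo's proof of the planar Sobolev inequality, applied to a monotone matrix. The lower bound uses the cumulant method of Schramm and Wein \cite{sw}. Cumulants of random permutations were bounded in \cite{feray} and used for low-degree lower bounds in \cite{egv}. We prove the version we need directly.

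\subsection{Results for Bernoulli Distributions}

Let $\mu$ be SST with entries in $[-1/2,1/2]$. Independently for each ordered pair $i\neq j$, a game is played with probability $\rho$, and $i$ wins it with probability $1/2+\mu_{r(i)r(j)}$. Set $X_{ij}=1/(2\rho)$ for a win, $-1/(2\rho)$ for a loss, and $0$ if there is no game.

\begin{thm}\label{thm:bern}
In this model, the conclusions of Theorems \ref{thm:upper} and \ref{thm:minimax} hold with $\sigma^2=1/\rho$. In particular, the squared Frobenius error is $O(\rho^{-1}n\log^3n)$ with probability at least $1-n^{-10}$.
\end{thm}

The minimax rate here is $n/\rho$ up to logarithms, and the link-free procedure of \cite{pcv} attains $n^{7/6}\rho^{-5/6}$.

\subsection{Other Ranking Models}

The statistical results of \cite{gao} do not need monotonicity. The computational ones do.

\begin{thm}\label{thm:general}
Let the noise be Gaussian with $\sigma=1$, and let $n$ be large and even. There is a link that satisfies (\ref{eq:gao}) for all permutations $r,\tilde r$, with $n\beta^2=n^{-5/3}$, and has the following properties. Least squares over permutations has $\max_r\E_r\ell_2\lesssim n^{5/3}\log n$. Every estimator of $r$ by polynomials of degree at most $n^c$ has $\max_r\E_r\ell_2\gtrsim n^2$.
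\end{thm}

\section{Proofs}\label{sec:proof}

The theorems are proved first. The lemmas they use are proved in Section \ref{sec:aux}.

\subsection{Proofs of Theorem \ref{thm:upper} and Theorem \ref{thm:bern}}

The positions and widths of the fences depend only on $\mu$ and $\eta$. So do the successive partitions. Only the sets $L$ and $U$ are random. We say that a step which builds a fence at $b$ \emph{involves} the rank $x$ if $|x-b|\leq2s(b)$.

\begin{lemma}\label{lem:count}
The procedure stops after at most $n(1+\log_2n)$ steps. Each rank is involved in at most $17(1+\log_2n)$ of them.
\end{lemma}

For a given cut, let $t_x$ be the raw score that the object of rank $x$ would have without noise. Thus $t_x=\sum_jW_j\mu_{xr(j)}$ for (\ref{eq:score}), and $t_x=\mu_{xy}$ for the $y$th largest entry. Call the scores \emph{accurate} if, before resetting, $|T_i-t_{r(i)}|\leq\eta$ for all $i$.

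\begin{lemma}\label{lem:cut}
Suppose that all earlier fences are valid. The weights in (\ref{eq:score}) satisfy $\|W\|\leq1$ and $\|W\|_\infty\leq\|d\|_\infty/N$. If the scores are accurate, then $R_u\subset S\subset R_{v-1}$. If moreover the step does not involve $r(i)$, then $S$ does not change when $T_i$ is replaced by another accurate value.
\end{lemma}

\begin{lemma}\label{lem:diam}
Let $\cP$ be the final partition. Every cell $A$ satisfies
$$\|\mu_{\max A}-\mu_{\min A}\|_{\cP}\leq256\,\eta\log_2|A|.$$
Every kept position $p$ with $g_p>0$ satisfies $\|\mu_{p+1}-\mu_p\|_{\cP}\leq16\eta$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
A step costs $O(n^3)$ operations, so Lemma \ref{lem:count} bounds the running time.

We first show that all fences are valid with high probability. Consider a \emph{corrected run}, in which any raw score further than $\eta/2$ from $t_{r(i)}$ is replaced by $t_{r(i)}$ before rounding. Its scores are always accurate, so its fences are valid by Lemma \ref{lem:cut} and induction. If no correction occurs, it coincides with the real run.

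Fix $i$ and condition on all rows other than $X_i$. The scores of the other objects are then functions of the current fences. By Lemma \ref{lem:cut}, the fences of the corrected run are determined by the values of $T_i$ in the steps that involve $r(i)$. Given the earlier fences, each such value is a multiple of $\eta$ within $\eta$ of $t_{r(i)}$, so it has at most three possibilities. There are two cuts per step. By Lemma \ref{lem:count}, the vector $W$ of any given cut therefore belongs to a set of at most $9^{17(1+\log_2n)}$ vectors. This set is determined by the other rows, so it is independent of $Z_i$, and its elements have norm at most one.

An order statistic needs no correction when $\max_{i,j}|Z_{ij}|\leq\eta/2$. By (\ref{eq:noise}) and a union bound over objects, cuts and vectors, the probability of any correction is at most
$$n^C\exp\left(-\frac{\eta^2}{8\sigma^2}\right)\leq n^{-10},$$
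provided that $C_0$ is large enough.

Assume now that all fences are valid, and let $A_1,\dots,A_K$ be the final cells in order. Let $A_k^*$ be the union of $A_k$ with those adjacent cells from which it is divided by a fence of positive width. We have $R_{p-g_p}\subset S_p\subset R_{p+g_p}$, and $g_p$ is smaller than both adjacent cells by (F1). Hence
$$r(i)\in A_k\quad\Longrightarrow\quad\hat r(i)\in A_k^*.$$
Since $r$ and $\hat r$ are injective,
\begin{equation}\label{eq:cell}
\sum_{i:\,r(i)\in A_k}\|\phi(\hat r(i))-\phi(r(i))\|^2\leq4\sum_{x\in A_k^*}\|\phi(x)-\bar\phi_{A_k^*}\|^2.
\end{equation}
The sets $A_k^*$ with $k$ in a fixed class modulo $3$ are disjoint. Together with the cells they do not cover, they form a partition $\cP'$ coarser than $\cP$. By Lemma \ref{lem:diam}, two rows indexed by the same cell of $\cP'$ are within $800\eta\log_2n$ in the norm $\|\cdot\|_{\cP}$. By the Cauchy--Schwarz inequality, $\|\cdot\|_{\cP'}\leq\|\cdot\|_{\cP}$. Thus $\cP'$ is $(800\eta\log_2n)$-stable. Summing (\ref{eq:cell}) over the three classes proves the theorem.
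\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bern}]
The noise rows are independent, and (\ref{eq:noise}) is used only to bound the probability of a correction. Since $\|d\|_\infty\leq1<8\eta$, every cut uses the score (\ref{eq:score}). By Lemma \ref{lem:cut}, each vector in the union bound has $\|W\|\leq1$ and $\|W\|_\infty\leq1/(8\eta)$. The $Z_{ij}$ are independent and centered, with $|Z_{ij}|\leq1/\rho$ and variance at most $1/(4\rho)$. Bernstein's inequality gives
$$\Pb\left(|\langle W,Z_i\rangle|>\eta/2\right)\leq2\exp(-\rho\eta^2/8).$$
This is the bound used above, with $\sigma^2=1/\rho$. The proof of Theorem \ref{thm:minimax} below uses only the validity of the fences.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:lower} and Theorem \ref{thm:general}}

We use \cite[Theorem 2.2]{sw} in the following form, where $\kappa$ denotes the joint cumulant.

\begin{proposition}\label{prop:sw}
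Let $\theta$ be a centered bounded random variable and $\Theta$ a bounded random vector. Let $Y=\Theta+\sigma G$, where $G$ is standard Gaussian and independent of $(\theta,\Theta)$. Every polynomial $f$ of degree at most $D$ satisfies
$$\E(f(Y)-\theta)^2\geq\E\theta^2-\sum_{k=1}^D\frac1{k!\,\sigma^{2k}}\sum_{e_1,\dots,e_k}\kappa(\theta,\Theta_{e_1},\dots,\Theta_{e_k})^2.$$
\end{proposition}

In this subsection $\mu$ may be any matrix, and the cells of $\cP$ need not be intervals. Put
$$\delta_y(x,x')=\max\{|\mu_{xy}-\mu_{x'y}|,|\mu_{yx}-\mu_{yx'}|\},\qquad h_{AB}=\max_{x,x'\in A}\frac1{|B|}\sum_{y\in B}\delta_y(x,x').$$
We consider the condition that, for every cell $A$,
\begin{equation}\label{eq:general}
\sum_{B\in\cP}|B|h_{AB}^2\leq\tau^2\qquad\text{and}\qquad\max_{x,x'\in A}\max_y\delta_y(x,x')\leq\tau.
\end{equation}
For an SST link and a partition into intervals, the maxima are attained at the endpoints of $A$. In that case (\ref{eq:general}) is exactly $\tau$-stability.

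\begin{lemma}\label{lem:cum}
Assume (\ref{eq:general}). Let $r$ be uniform among the permutations that map each cell onto itself, and put $\Theta_{ij}=\mu_{r(i)r(j)}$ for $i\neq j$. Let $\theta$ be a centered function of a single rank $r(i_0)$. For every $k\geq1$,
$$\sum_{e_1,\dots,e_k}\kappa(\theta,\Theta_{e_1},\dots,\Theta_{e_k})^2\leq(Ck)^{Ck}\tau^{2k}\,\E\theta^2.$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\cP$ satisfy (\ref{eq:general}) with $\tau\leq\sigma/(C'D^{C'})$ for a large constant $C'$, and draw $r$ as in Lemma \ref{lem:cum}. The sum in Proposition \ref{prop:sw} is then at most $\E\theta^2\sum_{k\geq1}3^{-k}=\E\theta^2/2$. Apply this to each centered coordinate of each $\phi(r(i))$ and add. We obtain
\begin{equation}\label{eq:bayes}
\E\sum_i\|f_i(X)-\phi(r(i))\|^2\geq\frac12\sum_{A\in\cP}\sum_{x\in A}\|\phi(x)-\bar\phi_A\|^2.
\end{equation}
It remains to maximize over stable partitions.
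\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $m=n/2$ and $k=2\lfloor n^{2/5}\rfloor$. Put $u_x=x$ for $x\leq m$ and $u_x=x-m$ otherwise. Let $G_{xy}=1$ if $x\neq y$ both lie in $[m]$ and have cyclic distance at most $k/2$ modulo $m$, and let $G_{xy}=0$ otherwise. Define
$$\mu_{xy}=2\beta(u_x-u_y)+\gamma G_{xy},\qquad\gamma^2k=n^3\beta^2=n^{1/3}.$$

Given $r$ and $\tilde r$, let $Q=\sum_i(u_{r(i)}-u_{\tilde r(i)})^2$, and let $H$ count the objects that the two permutations place in different halves. The skew-symmetric and symmetric parts of the link are orthogonal. The left side of (\ref{eq:gao}) is therefore at least $8n\beta^2Q+\gamma^2kH$. Since $\|\tilde r-r\|^2\leq2Q+2m^2H$, condition (\ref{eq:gao}) holds. A union bound now gives $\Pb(\|\hat r-r\|^2>t)\leq n!\exp(-t\,\SNR)$ for least squares, which proves the upper bound.

Divide $[m]$ into intervals $I$ of length between $n^{4/5}$ and $2n^{4/5}$, and take the cells $\{x:u_x\in I\}$. Then $h_{AB}\leq4\beta n^{4/5}+2\gamma k/|B|$. For each $A$, the second term is needed for at most three cells $B$. Hence (\ref{eq:general}) holds with
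$$\tau^2\lesssim n\beta^2n^{8/5}+\gamma^2k^2n^{-4/5}+\gamma^2\lesssim n^{-1/15}.$$
So (\ref{eq:bayes}) applies for $D\leq n^c$, with $\phi(x)=x$. The variance of $x$ over each cell is at least $m^2/4$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:minimax} and Theorem \ref{thm:exp}}

\begin{lemma}\label{lem:sobolev}
For an SST link and $\phi(x)=\mu_x$, we have $V_\phi(\tau)\leq16\tau^2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:minimax}]
Work on the event that all fences are valid. By Theorem \ref{thm:upper} and Lemma \ref{lem:sobolev},
$$\sum_i\|\mu_{\hat r(i)}-\mu_{r(i)}\|^2\lesssim\sigma^2n\log^3n.$$
Replace $\hat r$ by $r$ first in the row index and then in the column index. By skew-symmetry, the Frobenius loss is at most four times the left side. Under (\ref{eq:signal}), the left side is at least $n^2\beta^2\ell_2(\hat r,r)$. The bound for $\ell_q$ follows from $\ell_q\leq\ell_2^{q/2}$.

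For exact recovery, suppose that a largest final cell $A$ has size $w\geq2$. Put $d=\mu_{\max A}-\mu_{\min A}$. By Lemma \ref{lem:diam},
$$n\beta^2(w-1)^2\leq\|d\|^2\leq w\|d\|_{\cP}^2\leq w(256\eta\log_2w)^2.$$
This forces $n\beta^2\lesssim\eta^2$. If $\SNR\geq C\log n$, all cells are therefore singletons. All kept widths are then zero by (F1), and $\hat r=r$.
\end{proof}

Call a random permutation $\hat r$ \emph{$a$-precise} if $\Pb(|\hat r(j)-r(j)|\geq u)\leq e^{1-au}$ for all $j$ and all integers $u\geq1$.

\begin{lemma}\label{lem:double}
In the setting of Theorem \ref{thm:exp}, if $\hat r_t$ is $a_t$-precise, then $\hat r_{t+1}$ is $2a_t$-precise.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Every permutation is $(1/n)$-precise, so the output is $a_{t_*}$-precise. By the maximality of $t_*$,
$$4\,\SNR<\sum_{t\leq t_*}\lambda_t^2a_t\lesssim1+a_{t_*}.$$
Hence $a_{t_*}\geq c\,\SNR\geq1$ when $\SNR\geq C$. It follows that
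$$\E\ell_q\leq\E\ell_2\leq\sum_{u\geq1}2ue^{1-a_{t_*}u}\lesssim e^{-c\,\SNR}.$$
Finally, $\epsilon_{t_*-1}\leq1$ gives $a_{t_*}\lesssim\SNR$, which bounds the number of rounds.
\end{proof}

\subsection{Proofs of Auxiliary Lemmas}\label{sec:aux}

\begin{proof}[Proof of Lemma \ref{lem:count}]
Consider a step that builds a fence at $b$, with $s=s(b)$. At that time, every kept fence of width less than $s$ is at distance at least $s$ from $b$. This is clear if $s=\Delta(b)$. Otherwise $s=g_p>\Delta(b)$. Such a fence is then different from the one at $p$, and by (F1) it is more than $2s$ away from $p$.

Say that the step has level $l$ if $2^l\leq s<2^{l+1}$. There are at most $1+\log_2n$ levels. An earlier fence $(b',g')$ built at the same level has $g'<2^{l+1}/8\leq s/4$. By (F2) it is within $2g'<s/2$ of a kept fence of width less than $s$. Hence $|b-b'|>s/2\geq2^{l-1}$.

The positions at one level are thus distinct, so there are at most $n$ of them. Those that involve $x$ lie within $2^{l+2}$ of $x$, so there are at most $17$ of them.
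\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cut}]
For $B=\{p+1,\dots,p'\}$, validity gives
$$R_{p'}\setminus R_p\subset J_B\subset R_{p'+g_{p'}}\setminus R_{p-g_p}.$$
By (F1), $|J_B|\leq2|B|$, and each object lies in at most two of the sets $J_B$. Therefore $\|W\|_\infty\leq\|d\|_\infty/N$ and
$$\|W\|^2\leq\frac2{4N^2}\sum_B\bar d_B^2|J_B|\leq1,\qquad t_v-t_u\geq\frac1{2N}\sum_B|B|\bar d_B^2=\frac N2.$$
For either kind of score, $t_x$ is thus nondecreasing in $x$, and $t_v-t_u>4\eta$.

Suppose that $p\leq b$. Then $p\leq b-g\leq u$, so $L_p\subset R_u$. If $L_p=R_u$, the cut is $R_u$ whatever the scores are. Otherwise let $t_*\leq t_u$ be the largest noiseless score in $R_u\setminus L_p$. After resetting, this is the $u$th smallest noiseless score, so $|T_{(u)}-t_*|\leq\eta$. Every $i\in R_u$ has $T_i\leq t_*+\eta\leq T_{(u)}+2\eta$. Every $i$ with $r(i)\geq v$ has
$$T_i\geq t_v-\eta>t_u+3\eta\geq T_{(u)}+2\eta.$$
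This proves $R_u\subset S\subset R_{v-1}$. If $r(i)<b-2s(b)$, then $r(i)\leq p-g_p$, so $i\in L_p$ and its score is not used. If $r(i)>b+2s(b)$, then $r(i)\geq v$. By the last display, its score affects neither $T_{(u)}$ nor $S$.

Suppose that $p>b$. Then $v\leq b+g+1\leq p$, so $R_v\subset U_p$ and $|T_{(v)}-t_v|\leq\eta$. Every $i\in R_u$ has $T_i\leq t_u+\eta<T_{(v)}-2\eta$. Every $i$ with $r(i)\geq v$ has $T_i\geq t_v-\eta\geq T_{(v)}-2\eta$. An object whose rank is not involved lies either outside $U_p$ or in $R_u$. In both cases its score affects neither $T_{(v)}$ nor $S$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:diam}]
Call a run of positions $\{u,\dots,v-1\}$ \emph{short} if $s(b)\geq1$ and $8(v-u-1)\leq\Delta(b)$ for each $b$ in it. We claim that a short run has $\|\mu_v-\mu_u\|_{\cP}\leq16\eta$.

Suppose not, and take the smallest $b\geq u$ for which $(u,b+1)$ is separated. Then $b<v$ and $\|\mu_b-\mu_u\|_{\cP}\leq8\eta$, so $(b,v)$ is separated too. With $g=v-u-1$ we have $b-g\leq u$ and $b+g+1\geq v$. By (\ref{eq:sst}), widening a separated pair keeps it separated. So $(b,g)$ is eligible, although the procedure has stopped. This proves the claim.

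A single kept position of positive width is a short run, which gives the second assertion. For a cell $A=\{p+1,\dots,p'\}$, the positions $p<b<p'$ have $1\leq\Delta(b)\leq|A|/2$. Those with $2^l\leq\Delta(b)<2^{l+1}$ can be divided into at most two runs of length at most $2^l$. These split into at most $16$ runs of length at most $\lceil2^l/8\rceil$, all of them short. At most $\log_2|A|$ values of $l$ occur, and the triangle inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cum}]
Write $A(j)$ for the cell containing $j$, and $h_{ij}=h_{A(i)A(j)}$. Then $\sum_jh_{ij}^2\leq\tau^2$ for every $i$.

\paragraph{Step 1: splitting the entries.}
On a block $A\times B$, decompose $\mu_{xy}$ into the block mean, a row effect $\alpha(x)$, a column effect $\alpha'(y)$ and an interaction $\psi(x,y)$. All means are taken under the uniform distribution on $A\times B$. The definition of $h$ and (\ref{eq:general}) give $|\alpha|\leq h_{AB}$, $|\alpha'|\leq h_{BA}$, $|\psi|\leq2\tau$, and
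\begin{equation}\label{eq:psi}
\max_x\frac1{|B|}\sum_y|\psi(x,y)|\leq2h_{AB},\qquad\max_y\frac1{|A|}\sum_x|\psi(x,y)|\leq2h_{BA}.
\end{equation}
Constants do not contribute to the cumulant. By multilinearity it is a sum of $3^k$ cumulants $\kappa(F_0,\dots,F_k)$, where $F_0=\theta$ and $F_l$ is one of the three pieces of $\Theta_{e_l}$. A \emph{binary} piece $\psi$ depends on the ranks of both endpoints of $e_l$. A \emph{unary} piece depends on the rank of one endpoint $j$. It is bounded by $h_{jj'}$, where $j'$ is the other endpoint, which we call idle.

Fix such a choice of pieces. Let $V$ consist of $i_0$ and the objects on which the pieces depend, so that $|V|\leq\nu:=2k+1$. Call a cell \emph{large} if it has at least $4\nu^4$ elements, and \emph{small} otherwise.

\paragraph{Step 2: only connected terms contribute.}
The joint law of $(r(j))_{j\in V}$ is a product over cells. Consider a large cell of size $m$, and number the objects of $V$ in it. Their ranks $x_1,x_2,\dots$ have probability mass function
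\begin{equation}\label{eq:kernel}
\prod_l\left(\frac1m+\sum_{l'<l}z_{ll'}\,\frac{1/m-\I\{x_l=x_{l'}\}}{m-l+1}\right)
\end{equation}
with all $z_{ll'}=1$. For general $z$, each factor still sums to one over $x_l$. Using (\ref{eq:kernel}) on large cells and the true law on small cells, we obtain a signed expectation $\E^z$ of total mass one. Define the polynomial
$$\kappa(z)=\sum_\Pi(-1)^{|\Pi|-1}(|\Pi|-1)!\prod_{I\in\Pi}\E^z\prod_{l\in I}F_l,$$
where $\Pi$ ranges over the set partitions of $\{0,\dots,k\}$. The cumulant we want is $\kappa(1)$.

Form a multigraph on $V$ with three kinds of edges: the binary pieces, the pairs in a common small cell, and the pairs whose variable $z$ is nonzero. If it is disconnected, the moments factor over its components, and $\kappa(z)=0$. Hence a monomial of $\kappa(z)$ has zero coefficient unless its variables, together with the first two kinds of edges, connect $V$.

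Every surviving monomial thus contains the $z$-edges of some spanning tree $\mathcal T$. Give each variable the weight $\sqrt m\geq1$, where $m$ is the size of its cell. Taking absolute values term by term, we get
\begin{equation}\label{eq:tree}
|\kappa(1)|\leq\sum_{\mathcal T}\ \prod_{z\text{-edges of }\mathcal T}m^{-1/2}\ \sum_\Pi(|\Pi|-1)!\prod_{I\in\Pi}\bar\E\prod_{l\in I}|F_l|.
\end{equation}
Here $\bar\E$ is the positive measure obtained from (\ref{eq:kernel}) by putting $z_{ll'}=\sqrt m$ and replacing each fraction by its absolute value.

\paragraph{Step 3: integrating along the tree.}
Let $N_l$ be the number of $l'<l$ with $x_{l'}=x_l$. Since $m\geq4\nu^4$, the $l$th factor of $\bar\E$ is at most
$$\left(1+\frac1\nu\right)\frac{1+2\sqrt m\,N_l}m.$$
The product $\prod_l(1+2\sqrt m\,N_l)$ depends only on the multiplicities of the values $x_l$, so we may renumber the objects. Given $\mathcal T$, order $V$ so that $i_0$ comes first and each vertex follows its parent. Then $\bar\E$ is at most $e$ times a product of successive kernels in this order. In a large cell the kernel is $(1+2\sqrt m\,N_l)/m$, with mass at most $1+1/\nu$. In a small cell it is the true conditional law.

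Put $w_j=|A(j)|^{-1/2}$ if an earlier vertex lies in $A(j)$, and $w_j=0$ otherwise. Bound the unary pieces and the binary pieces outside $\mathcal T$ by their maxima. Then integrate the vertices in reverse order in each moment of (\ref{eq:tree}).

Consider a binary piece in $\mathcal T$ with parent $i$ and child $j$. By (\ref{eq:psi}), it contributes at most $2h_{ij}+4\nu\tau w_j$ if $A(j)$ is large, and at most $2|A(j)|h_{ij}$ if $A(j)$ is small. Both are at most $8\nu^4(h_{ij}+\tau w_j)$. Any other edge of $\mathcal T$ with child $j$ carries the factor $w_j$ if it is a $z$-edge, and the factor $1\leq2\nu^2w_j$ if it lies in a small cell. The root is integrated last, against the uniform law, and contributes $\E|\theta|$.

There are at most $(Ck)^{Ck}$ trees, set partitions and choices of pieces. The remaining kernel masses cost at most $e^{2(k+1)}$. Therefore $\kappa(\theta,\Theta_{e_1},\dots,\Theta_{e_k})^2$ is at most $(Ck)^{Ck}\E\theta^2$ times the sum, over choices of pieces and trees, of
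\begin{equation}\label{eq:weight}
\prod_{\text{unary}}h_{jj'}^2\ \prod_{\substack{\text{binary,}\\ \text{not in }\mathcal T}}\tau^2\ \prod_{\substack{\text{binary,}\\ \text{in }\mathcal T}}(h_{ij}+\tau w_j)^2\ \prod_{\substack{\text{other edges}\\ \text{of }\mathcal T}}w_j^2.
\end{equation}

\paragraph{Step 4: summation.}
Group the terms (\ref{eq:weight}) by shape. A shape records $|V|$, the kind of each piece, the places of its arguments in the order, and the tree. There are at most $(Ck)^{Ck}$ shapes. Given the shape, a term is determined by the ordered list of objects in $V$ and by the idle endpoints.

Summing over an idle endpoint gives at most $\tau^2$. Next sum over the objects of $V\setminus\{i_0\}$ in reverse order. For fixed earlier objects,
$$\sum_jw_j^2\leq\nu,\qquad\sum_j(h_{ij}+\tau w_j)^2\leq2(1+\nu)\tau^2.$$
Each of the $k$ pieces thus supplies one factor $\tau^2$, and the other factors are absorbed into $(Ck)^{Ck}$.
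\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sobolev}]
Let $\cP$ be $\tau$-stable. Fix a block $A\times B$, let $f$ be $\mu$ minus its mean on the block, and put $h=h_{AB}+h_{BA}$.

Within the block, an entry differs from the mean of its column by at most $\mu_{\max A,y}-\mu_{\min A,y}$. The average of this quantity over $y\in B$ is $h_{AB}$. A column mean differs from the block mean by at most $h_{BA}$. Every row of $f$ therefore has $\ell_1$ norm at most $|B|h$. In the same way, every column has $\ell_1$ norm at most $|A|h$.

By monotonicity, the maximum of $|f|$ along a row or a column is attained at one of its two ends. Hence
$$\sum_{x,y}f_{xy}^2\leq\Big(\sum_{x\in A}\max_{y\in B}|f_{xy}|\Big)\Big(\sum_{y\in B}\max_{x\in A}|f_{xy}|\Big)\leq4|A||B|h^2.$$
Centering each column of the block at its own mean can only lower the left side. Summing over blocks,
$$\sum_A\sum_{x\in A}\|\mu_x-\bar\mu_A\|^2\leq8\sum_{A,B}|A||B|(h_{AB}^2+h_{BA}^2)\leq16n\tau^2.\qedhere$$
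\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:double}]
Drop the index $t$, and put $\Lambda=\log(2+1/a)$ and $\gamma=a\lambda$. We take $C_1$ large enough that $\lambda\geq1$. The constants below do not depend on $C_1$.

Consider two objects $i<i'$, and let $x<x'$ be their two ranks. Put $u=x'-x$, $d=\mu_{x'}-\mu_x$ and $w=\lceil\lambda u\rceil\leq2\lambda u$. Call $j$ displaced if $|\hat r(j)-r(j)|\geq w$. This has probability at most $e^{1-\gamma u}$. By Markov's inequality, with probability at least $1-3e^{1-\gamma u}$, the object $i$ is not displaced and the displaced objects carry at most half of $\sum_jd_{r(j)}^2$. Condition on such an $\hat r$, which is independent of the current copy of the data.

We have $\sum_jW^{xx'}_jd_{r(j)}\geq\|d\|^2/2$ and $\|W^{xx'}\|^2\leq2w\|d\|^2$. By (\ref{eq:signal}), the mean of $\zeta_{xx'}$ has the correct sign, and its absolute value is at least
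$$\frac{\sqrt\epsilon\,\|d\|}{4\sigma\sqrt w}\geq\sqrt{\frac{\gamma u}{32}}=:3z.$$
Its penalty satisfies $\pi_{xx'}^2\leq8\log(2+5\gamma u/a)\leq8\log(2+5\gamma u)+8\Lambda$. This is at most $z^2$ when $\gamma u\geq C\Lambda$.

Every statistic $\zeta$ is Gaussian with variance at most one, and by (\ref{eq:sst}) none has a mean of the wrong sign. With probability at least $1-e^{-z^2/2}$, the statistic $\zeta_{xx'}$ has the correct sign and penalized value at least $z$. The probability that some statistic has the wrong sign and penalized value at least $z$ is at most
$$e^{-z^2/2}\sum_{y<y'}e^{-\pi_{yy'}^2/2}\lesssim e^{-z^2/2}.$$
Two objects at rank distance $u$ are therefore compared wrongly with probability at most $Ce^{-c\gamma u}$, whenever $\gamma u\geq C\Lambda$.

Now suppose that the new permutation misplaces $j$ by at least $u$. Then $j$ is inverted with some $j'$ at rank distance $k\geq u$. For one of these two objects, the number of wins differs from its rank minus one by at least $k/2$. That object was compared wrongly with an object at rank distance at least $k/2$. For $\gamma u\geq C\Lambda$, the probability of this event is at most
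$$C\sum_{k\geq u}\sum_{l\geq k/2}e^{-c\gamma l}\lesssim(1+1/\gamma)^2e^{-c\gamma u/2}.$$
Since $1+1/\gamma\leq e^\Lambda$, the probability is at most $e^{-c\gamma u/4}$ once $\gamma u\geq C'\Lambda$.

If $2au\leq1$, the required bound $e^{1-2au}$ is trivial. Otherwise $\gamma u>C_1\Lambda/2$. For large $C_1$ this exceeds $C'\Lambda$, and also $c\gamma/4\geq2a$. The new permutation is thus $2a$-precise.
\end{proof}

\end{document}
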